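\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Observation}{Observation}

\newcommand{\boxi}{\mathrm{box}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}
\title{Deciding adjacency and distance in the hypercube\\with few comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players hold strings $x,y\in\{0,1\}^n$. In a \emph{comparison}, or Greater-Than query, each of them computes a real number from his or her own string, and both learn how the two numbers compare. Let $T(n)$ denote the minimum number of comparisons with which the players can decide, deterministically, whether $x$ and $y$ are adjacent in the hypercube. Kostochka's bound on the dimension of two consecutive levels of the Boolean lattice gives $T(n)=O(\log n/\log\log n)$, and $\Theta(\log n)$ queries are needed if the players only learn whether their numbers are equal. It is shown that: (a) $T(n)=O((\log\log n)^2)$, and (b) any Hamming distance up to $k$ can be computed with $O(k(\log\log n)^3)$ comparisons, which is optimal up to the factor $(\log\log n)^3$. The proof reads a string as the setting of a switching network. It also shows how the players can choose a suitable network without randomness.
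\end{abstract}

\section{Introduction}

Logarithms are to the base 2, and $[n]$ stands for $\{1,2,\ldots,n\}$. For $x,y\in\{0,1\}^n$, we write $|x|$ for the number of ones in $x$, and $d(x,y)$ for the \emph{Hamming distance}, that is, the number of positions at which $x$ and $y$ differ. The \emph{hypercube} $Q_n$ is the graph on $\{0,1\}^n$ in which $x$ and $y$ are adjacent when $d(x,y)=1$.

Suppose that Alice holds $x$ and Bob holds $y$. We ask how many comparisons between a number chosen by Alice and a number chosen by Bob are needed to find out whether $x$ and $y$ are adjacent. This model goes back to the real game of Kraj\'{\i}\v{c}ek~\cite{krajicek}, and it is also known as deterministic communication with a Greater-Than oracle.

\begin{Definition}[Comparison protocol]
Let $X$ and $Y$ be finite sets. A \emph{protocol} on $X\times Y$ is a finite rooted tree in which every leaf carries an output, and every other node carries functions $f:X\rightarrow\mathbb{R}$ and $g:Y\rightarrow\mathbb{R}$ and has three children. On input $(x,y)$, one starts at the root and moves to the first, second or third child according as $f(x)<g(y)$, $f(x)=g(y)$ or $f(x)>g(y)$, until a leaf is reached. The \emph{cost} of the protocol is the depth of the tree.
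\end{Definition}

A comparison can be replaced by two queries of the form ``is $f(x)\geq g(y)$?'', so allowing three outcomes changes the cost by a factor of at most 2. We let $T(n)$ be the minimum cost of a protocol that decides whether $d(x,y)=1$, for $x,y\in\{0,1\}^n$. For $1\leq k\leq n$, we let $H_k(n)$ be the minimum cost of a protocol that outputs $\min\{d(x,y),k\}$.

Protocols can also be described in the language of graphs. Take $X$ and $Y$ to be disjoint, join $x\in X$ to $y\in Y$ whenever $f(x)\geq g(y)$, and make $Y$ a clique. The graphs obtained in this way are the \emph{threshold graphs}, and all of them are interval graphs (see~\cite{mahadev}). Thus a protocol is a decision tree whose nodes test adjacency in threshold graphs. The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least number of interval graphs whose intersection is $G$. Two comparisons tell whether two intervals meet, and hence $T(n)\leq 2\,\boxi(Q_n)+1$.

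The boxicity of the hypercube is closely tied to the dimension of the poset formed by two consecutive levels of the Boolean lattice. Brightwell, Kierstead, Kostochka and Trotter~\cite{bkkt} proved that this dimension is $O(\log n)$, and Kostochka~\cite{kostochka} improved the bound to $O(\log n/\log\log n)$. Chandran, Imrich, Mathew and Rajendraprasad~\cite{cimr} deduced that $\boxi(Q_n)=O(\log n/\log\log n)$. From below, Chandran, Mathew and Sivadasan~\cite{cms} showed that $\boxi(Q_n)=\Omega(\log\log n)$. As far as we know, the bound $T(n)=O(\log n/\log\log n)$ that follows from these results has not been improved, even though a protocol may choose its queries adaptively.

In communication complexity, the Hamming distance is a standard test of whether an oracle can take the place of randomness. With public randomness and bounded error, $O(k\log k)$ bits suffice to decide whether $d(x,y)\leq k$, for any $k\geq 2$ and any $n$~\cite{hszz}. Hambardzumyan, Hatami and Hatami~\cite{hhh} proved that a deterministic protocol with an \emph{Equality} oracle, which only reveals whether $f(x)=g(y)$, needs $\Theta(\log n)$ queries to decide whether $d(x,y)=1$. Harms, Wild and Zamaraev~\cite{hwz} showed independently that no constant number of Equality queries suffices. No constant number of comparisons suffices either (see~\cite{fhhh}). This leaves open whether $T(n)$ grows at least like a power of $\log n$, as it does for Equality queries.

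We answer this in the negative, by proving that
\begin{itemize}
\item $T(n)=O((\log\log n)^2)$, and
\item $H_k(n)=O(k(\log\log n)^3)$, uniformly for $1\leq k\leq n$.
\end{itemize}
The second bound should be compared with the $O(k\log n)$ queries used by binary search. A standard argument gives $H_k(n)\geq k/4-1$, so $H_k(n)$ is now known for all $k$ up to a factor of $O((\log\log n)^3)$. The first bound also yields a partition of the edges of $Q_n$ into $2^{O((\log\log n)^2)}$ graphs of boxicity $O((\log\log n)^2)$. Our protocols are adaptive, and they do not improve the upper bound on $\boxi(Q_n)$ itself.

The main step reduces strings of length $n$ to strings of length $O(n^{5/6})$, using $O(\log\log n)$ comparisons. Each player uses his or her string to set the switches of a network, and records one bit for each path through the network. Flipping a switch changes exactly one of these bits. Conversely, once it is known that exactly one bit has changed, a few lexicographic comparisons can confirm that only two paths have changed. If the network is random, two paths share very few switches. However, a fixed network need not be suitable for every string, so the network has to depend on the input. We choose it in such a way that if the players hold adjacent strings and make different choices, then one of them can narrow down the place where the strings differ.

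Section~\ref{sec:prelim} collects what can be learnt from lexicographic comparisons. Switching networks are studied in Section~\ref{sec:networks}, and the rule for choosing a network is constructed in Section~\ref{sec:seeds}. The two are combined in Section~\ref{sec:adjacency} to bound $T(n)$, and the bound on $H_k(n)$ is derived in Section~\ref{sec:distance}. Section~\ref{sec:conclusion} contains a table of the bounds and some questions.

\section{Preliminaries}\label{sec:prelim}

Since the sets of inputs are finite, the players may compare elements of any linearly ordered set in place of real numbers. In particular, one comparison tests whether two objects are equal. One comparison also lets a player send a bit. Padding both strings with zeros shows that $T(n)$ and $H_k(n)$ are non-decreasing in $n$.

The players can make use of an object that both of them hold, even if it has never been communicated.

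\begin{Observation}\label{obs:shared}
Let $\Omega$ be a finite set, and for each $\sigma\in\Omega$ let $\Pi_\sigma$ be a protocol on $X\times X$ of cost at most $c$ that accepts or rejects. Suppose that each $x\in X$ is assigned an element $\sigma(x)\in\Omega$. Then some protocol of cost at most $c+1$ gives the same output as $\Pi_{\sigma(x)}$ on every pair $(x,y)$ with $\sigma(x)=\sigma(y)$.
\end{Observation}
\begin{proof}
By adding idle comparisons, we may assume that every $\Pi_\sigma$ is the complete ternary tree of depth $c$. At each node, Alice uses her function from $\Pi_{\sigma(x)}$ and Bob uses his function from $\Pi_{\sigma(y)}$. At the end, Alice sends the output that $\Pi_{\sigma(x)}$ has at the leaf reached.
\end{proof}

A \emph{table} is a family $u=(u_i)_{i\in I}$ of elements of a finite alphabet $\Sigma$, indexed by a finite set $I$. In the next three observations, Alice holds a table $u$, Bob holds a table $v$, and $I$ has a linear order known to both. We write $\Diff(u,v)=\{i\in I\colon u_i\neq v_i\}$. Given any linear order on $\Sigma$, the tables can be compared lexicographically with one comparison.

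\begin{Observation}\label{obs:first}
Let $\varphi:\Sigma\rightarrow\{0,1\}$. With two comparisons, the players can decide whether $u\neq v$, and if so, whether $\varphi(u_i)\neq\varphi(v_i)$ for the first element $i$ of $\Diff(u,v)$.
\end{Observation}
\begin{proof}
Fix linear orders on $\varphi^{-1}(0)$ and on $\varphi^{-1}(1)$. Compare the tables lexicographically twice, first placing $\varphi^{-1}(0)$ below $\varphi^{-1}(1)$ and then placing it above. If $u\neq v$, the two outcomes are opposite exactly when $\varphi(u_i)\neq\varphi(v_i)$.
\end{proof}

Pairs of orders are used in a similar way to detect colours in the work of Felsner, M\'esz\'aros and Micek on Boolean dimension~\cite{fmm}. In the following observation, neither player has to know the index $i$.

\begin{Observation}\label{obs:pointer}
Let $\varphi:\Sigma\rightarrow\{0,1\}$, and suppose that there is exactly one index $i$ with $\varphi(u_i)\neq\varphi(v_i)$. Then four comparisons decide whether $\Diff(u,v)=\{i\}$.
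\end{Observation}
\begin{proof}
Apply Observation~\ref{obs:first} to the order on $I$ and to its reverse. This tells whether $i$ is both the first and the last element of $\Diff(u,v)$.
\end{proof}

\begin{Observation}\label{obs:list}
Suppose that Alice also holds a non-empty set $L\subseteq I$ with $|L|\leq\ell$, where $\ell\geq 2$ is known to both players. Then $O(\log\ell)$ comparisons decide whether $\Diff(u,v)\subseteq\{p\}$ for some $p\in L$.
\end{Observation}
\begin{proof}
For any index $p$, the tables that agree with $u$ at all indices before $p$ form an interval in the lexicographic order. Alice knows the ends of this interval, so two comparisons decide whether $v$ lies in it. Alice lists $L$ as $p_1\leq p_2\leq\cdots\leq p_\ell$, with repetitions if necessary. By binary search, the players find the largest $j$ such that $u$ and $v$ agree before $p_j$, and they reject if there is no such $j$. Using the reverse order, they then test whether $u$ and $v$ agree after $p_j$.
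\end{proof}

We shall often have $I=\{0,1\}^\beta$ with $\beta\geq 2$. For $e\in\{0,1\}^\beta$, let $<_e$ be the order on $I$ in which $i<_e j$ when $i\oplus e$ precedes $j\oplus e$ lexicographically. If $\mathbf{0}$ and $\mathbf{1}$ are the two constant vectors, then $<_{\mathbf{1}}$ is the reverse of $<_{\mathbf{0}}$. Each $h\in[\beta]$ divides $I$ into the two \emph{halves} $\{i\colon i_h=0\}$ and $\{i\colon i_h=1\}$. We say that $h$ \emph{splits} a set $Z\subseteq I$ if $Z$ meets both of these halves.

\begin{Lemma}\label{lem:split}
Let $Z\subseteq\{0,1\}^\beta$ be a non-empty set determined by the inputs. Suppose that for any $e$, the players can evaluate a quantity $\Gamma(e)$ with $O(1)$ comparisons, and that, for the given inputs, $\Gamma(e)$ depends only on the first element of $Z$ under $<_e$. If $\Gamma(\mathbf{0})\neq\Gamma(\mathbf{1})$, then with $O(\log\beta)$ comparisons they can find an $h$ that splits $Z$.
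\end{Lemma}
\begin{proof}
Let $e^h$ consist of $h$ ones followed by $\beta-h$ zeros. Since $\Gamma(e^0)\neq\Gamma(e^\beta)$, binary search finds an $h$ with $\Gamma(e^{h-1})\neq\Gamma(e^h)$. If all elements of $Z$ had the same $h$-th coordinate, then $<_{e^{h-1}}$ and $<_{e^h}$ would agree on $Z$, and these two values would be equal.
\end{proof}

The next lemma uses a small family of orders of the kind studied by Spencer~\cite{spencer}.

\begin{Lemma}\label{lem:three}
Let $n=2^\beta$. Given that $x,y\in\{0,1\}^n$ satisfy $d(x,y)\leq 3$, the players can decide whether $d(x,y)=1$ with $O(\log\beta)$ comparisons.
\end{Lemma}
\begin{proof}
Index the positions by $\{0,1\}^\beta$ and let $Z=\Diff(x,y)$. Let $E$ consist of $\mathbf{0}$, $\mathbf{1}$ and, for each $j\in[\lceil\log\beta\rceil]$, the vector whose $h$-th entry is the $j$-th binary digit of $h-1$, together with its complement. On any two coordinates, the vectors of $E$ show all four patterns. For distinct $a,a'\in Z$, we have $a<_e a'$ if and only if $e_h=a_h$, where $h$ is the first coordinate at which $a$ and $a'$ differ. As $|Z|\leq 3$, every element of $Z$ is therefore first in $Z$ under $<_e$ for some $e\in E$.

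The players compare $x$ and $y$ lexicographically under $<_e$ for each $e\in E$. They accept if all these outcomes are the same and $|x|-|y|\in\{-1,1\}$. This happens when $d(x,y)=1$. Conversely, if all the outcomes are the same, then $x_a-y_a$ has the same value for every $a\in Z$, and so $d(x,y)$ is the absolute value of $|x|-|y|$.
\end{proof}

\section{Switching networks}\label{sec:networks}

In this section we associate a shorter string $s(x)$ with every string $x$, and show how adjacency of $s(x)$ and $s(y)$ helps to decide adjacency of $x$ and $y$.

\begin{Definition}[Switching network]
A \emph{network} of depth $D$ consists of a linearly ordered set $P$ of \emph{wires} and perfect matchings $\mu_1,\mu_2,\ldots,\mu_D$ of $P$. A \emph{switch} is a pair $(\tau,\{p,q\})$ with $\{p,q\}\in\mu_\tau$. A \emph{setting} $x$ assigns a bit to every switch. A \emph{strand} of $x$ is a sequence of wires $(p_0,p_1,\ldots,p_D)$ with the following property for each $\tau\in[D]$: if $\{p_{\tau-1},q\}\in\mu_\tau$, then $p_\tau=p_{\tau-1}$ when the switch $(\tau,\{p_{\tau-1},q\})$ has bit 0, and $p_\tau=q$ when it has bit 1. The strand is said to \emph{visit} these $D$ switches.
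\end{Definition}

We call $p_0$ the \emph{source} and $p_D$ the \emph{sink} of the strand. For each $\tau$, every wire occurs as $p_\tau$ in exactly one strand of $x$. Hence every switch is visited by exactly two strands of $x$. The \emph{source table} and the \emph{sink table} of $x$ are the tables, indexed by $P$, that list the strands of $x$ by their sources and by their sinks respectively.

The \emph{sign} of a strand is the number of $\tau\in[D]$ with $p_\tau>p_{\tau-1}$, taken modulo 2. We let $s(x)\in\{0,1\}^P$ be the vector whose entry at $p$ is the sign of the strand of $x$ with source $p$. The first lemma rests on exchanging the tails of two paths at a common point, as in the Gessel--Viennot argument~\cite{gv}.

\begin{Lemma}\label{lem:flip}
Let $x$ and $y$ be settings with $d(x,y)=1$. Then their source tables differ at exactly two sources, and their sink tables differ at exactly two sinks. The strands from these two sources end at these two sinks, with the sinks exchanged between $x$ and $y$. Moreover, $d(s(x),s(y))=1$.
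\end{Lemma}
\begin{proof}
Let $x$ and $y$ differ at the switch $(\tau,\{p,q\})$, where $p<q$. The strands that do not visit this switch are common to $x$ and $y$. The other two strands exchange their tails $(p_\tau,\ldots,p_D)$. This proves the statements about the tables.

Let $a_p$ and $a_q$ be the numbers of increasing steps in the two heads $(p_0,\ldots,p_{\tau-1})$ that end at $p$ and at $q$. Let $b_p$ and $b_q$ be the numbers of increasing steps in the two tails that begin at $p$ and at $q$. Modulo 2, the signs at the two sources are $a_p+b_p$ and $a_q+b_q$ when the switch has bit 0. They are $a_p+1+b_q$ and $a_q+b_p$, in the same order, when it has bit 1. Thus the signs change by $1+b_p+b_q$ and by $b_p+b_q$, and exactly one of these numbers is odd.
\end{proof}

Flipping the switches one at a time gives the following.

\begin{Corollary}\label{cor:parity}
For any two settings $x$ and $y$, $d(s(x),s(y))\equiv d(x,y)\pmod 2$.
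\end{Corollary}

Observation~\ref{obs:pointer} can only confirm that a single entry of a table has changed, whereas a flip changes two strands. We therefore split the tables. The changed sign points to one source. The strand from that source then points to two sinks, one for each player.

\begin{Lemma}\label{lem:twostrands}
Fix a network with $2^\beta$ wires, where $\beta\geq 2$. There is a protocol of cost $O(\log\beta)$ with the following properties, for all settings $x$ and $y$ with $d(s(x),s(y))=1$.
\begin{enumerate}
\item[(a)] If $d(x,y)=1$, then it accepts.
\item[(b)] If it accepts, then $x$ has two strands each of which visits every switch in $\Diff(x,y)$, and so does $y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Identify $P$ with $\{0,1\}^\beta$, and let $i$ be the wire at which $s(x)$ and $s(y)$ differ. Let $Z$ be the set of wires at which the source tables differ, so that $i\in Z$. The protocol has four steps.

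\emph{Step 1.} Let $\Gamma(e)$ record whether $i$ is the first element of $Z$ under $<_e$. The players can evaluate $\Gamma(e)$ by Observation~\ref{obs:first}, taking $\varphi$ to be the sign. They reject if $\Gamma(\mathbf{0})=\Gamma(\mathbf{1})$. Otherwise, Lemma~\ref{lem:split} gives an $h$ that splits $Z$. By testing whether $s(x)$ and $s(y)$ agree on one of the halves defined by $h$, they learn which half contains $i$. Call this half $A$.

\emph{Step 2.} They apply Observation~\ref{obs:pointer} to the source tables restricted to $A$, again with $\varphi$ the sign, and reject unless $Z\cap A=\{i\}$.

\emph{Step 3.} Let $\psi$ take the value 1 on strands with source in $A$, and the value 0 on the other strands. Let $c(x),c(y)\in\{0,1\}^P$ be obtained by applying $\psi$ to the entries of the two sink tables. Let $j$ and $j'$ be the sinks of the strands with source $i$ in $x$ and in $y$ respectively. By Step~2, all the other strands with source in $A$ are common to $x$ and $y$. So $c(x)=c(y)$ if $j=j'$, and the players reject when $c(x)=c(y)$. Otherwise $\Diff(c(x),c(y))=\{j,j'\}$, with $c(x)_j=1$ and $c(x)_{j'}=0$. The lexicographic comparison of $c(x)$ and $c(y)$ under $<_e$ then tells which of $j$ and $j'$ comes first. Hence Lemma~\ref{lem:split} gives an $h'$ that splits $\{j,j'\}$.

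\emph{Step 4.} Each half defined by $h'$ contains exactly one wire at which $c(x)$ and $c(y)$ differ. The players apply Observation~\ref{obs:pointer}, with $\varphi=\psi$, to the sink tables restricted to each of these halves. They accept if and only if the sink tables differ only at $j$ and $j'$.

The total cost is $O(\log\beta)$. Suppose that $d(x,y)=1$. By Lemma~\ref{lem:flip}, $Z=\{i,i'\}$ for some $i'\neq i$. Thus $\Gamma(\mathbf{0})\neq\Gamma(\mathbf{1})$ and $i'\notin A$, so Steps 1 and 2 are passed. The same lemma shows that $j\neq j'$ and that the sink tables differ only at $j$ and $j'$. This proves (a).

If the protocol accepts, then all but two of the strands of $x$ are strands of $y$, and vice versa. A strand determines the bit of every switch that it visits, so no common strand visits a switch in $\Diff(x,y)$. In either setting, such a switch must therefore be visited by the two remaining strands. This proves (b).
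\end{proof}

We now need networks in which two strands rarely meet. Let $D\geq 2$ be a power of 2 and put $b=D^3$. A \emph{wiring} is a network of depth $D$ on the wires $[2D^2]$, together with a numbering of the $D^2$ pairs of each matching. Through this numbering, every $z\in\{0,1\}^b$ is a setting of every wiring. A wiring is \emph{good} for $z$ if no two strands of $z$ visit four common switches.

\begin{Lemma}\label{lem:random}
For every $z\in\{0,1\}^b$, a uniformly random wiring is good for $z$ with probability at least $11/12$.
\end{Lemma}
\begin{proof}
Fix two sources. The wires $p_{\tau-1}$ of their strands are distinct, and they are determined by the first $\tau-1$ numbered matchings. Given these matchings, the two wires are paired in $\mu_\tau$ with probability $1/(2D^2-1)\leq D^{-2}$. So the two strands visit four common switches with probability at most $\binom{D}{4}D^{-8}\leq D^{-4}/24$. There are fewer than $2D^4$ pairs of sources.
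\end{proof}

\section{Choosing a seed without randomness}\label{sec:seeds}

Let $n=Mb$, and cut each $x\in\{0,1\}^n$ into \emph{blocks} $x^1,x^2,\ldots,x^M\in\{0,1\}^b$. Let $\Omega$ be a finite non-empty set of \emph{seeds}, and suppose that each $z\in\{0,1\}^b$ \emph{spoils} some of the seeds. In Section~\ref{sec:adjacency}, a seed will be a short list of wirings, and $z$ will spoil it if none of them is good for $z$.

We want to give each $x$ a seed that none of its blocks spoils. Adjacent strings will sometimes receive different seeds. The next lemma arranges that, whenever this happens, the block in which they differ appears on a short list belonging to one of them. Its proof counts subtrees as in Beck's algorithmic form of the local lemma~\cite{beck}, and it uses the heavy and light edges of Sleator and Tarjan~\cite{st}, with weights that depend on $x$.

\begin{Lemma}\label{lem:seeds}
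Let $R=\lceil\log n\rceil+3$ and $\Delta=M(b+1)^R$. Suppose that each $z\in\{0,1\}^b$ spoils at most a fraction $1/(6\Delta^2)$ of the seeds. Then every $x\in\{0,1\}^n$ can be assigned a seed $\sigma(x)$ and a set $L(x)\subseteq[M]$ so that:
\begin{enumerate}
\item[(a)] no block of $x$ spoils $\sigma(x)$,
\item[(b)] $|L(x)|\leq 8\log n+3$, and
\item[(c)] if $d(x,y)=1$, $x^p\neq y^p$ and $\sigma(x)\neq\sigma(y)$, then $p\in L(x)\cup L(y)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider the rooted tree of depth $n+1$ in which every node of depth at most $n$ has one child for each pair $(p,z)\in[M]\times\{0,1\}^b$. We call $(p,z)$ the \emph{label} and $p$ the \emph{position} of that child. Give every node $v$ a seed $\sigma_v$, chosen uniformly and independently.

The \emph{path of $x$} begins at the root. Suppose that it has reached a node $v$ of depth at most $n$. If no block of $x$ spoils $\sigma_v$, then the path stops. Otherwise it moves to the child labelled $(p,x^p)$, where $p$ is the least index such that $x^p$ spoils $\sigma_v$. The path also stops if it reaches depth $n+1$. Let $K(x)$ be the set of all nodes of this path except the last one, and let
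$$K^*(x)=\bigcup_{x'\colon d(x,x')\leq R}K(x').$$

We first show that the seeds can be chosen so that
\begin{equation}\label{eq:small}
|K^*(x)|\leq n\quad\mbox{for every }x\in\{0,1\}^n.
\end{equation}
Fix $x$, and let $\Lambda$ be the set of labels $(p,z)$ with $d(z,x^p)\leq R$. Then $|\Lambda|\leq\Delta$. Call a node $v$ \emph{risky} if $z$ spoils $\sigma_v$ for some $(p,z)\in\Lambda$. The nodes are risky independently, each with probability at most $1/(6\Delta)$. The set $K^*(x)$ is closed under taking parents, all of its nodes are risky, and all of them other than the root have labels in $\Lambda$. So if $|K^*(x)|>n$, then there is a subtree with $n+1$ nodes that contains the root, uses only labels from $\Lambda$, and consists of risky nodes.

A subtree with $n+1$ nodes that contains the root and uses only labels from $\Lambda$ can be specified by recording, for its nodes in breadth-first order, which children belong to it. Hence there are at most $\binom{\Delta(n+1)}{n}\leq(3\Delta)^{n+1}$ such subtrees. It follows that $|K^*(x)|>n$ has probability at most $(3\Delta)^{n+1}(6\Delta)^{-(n+1)}=2^{-(n+1)}$. By the union bound, some choice of seeds satisfies~(\ref{eq:small}), and we fix one. Every path now stops at depth at most $n$. We define $\sigma(x)$ to be the seed at the last node of the path of $x$, so that (a) holds.

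Next we define the weights. For $v\in K^*(x)$, let
$$w_x(v)=\max\{2^{-d(x,x')}\colon d(x,x')\leq R\mbox{ and }v\in K(x')\},$$
and let $w_x(v)=0$ for all other nodes. For a set $U$ of nodes, put $w_x(U)=\sum_{v\in U}w_x(v)$. If $d(x,y)=1$, then $w_y(v)\geq w_x(v)/2$ unless $w_x(v)=2^{-R}$. By~(\ref{eq:small}), the nodes with $w_x(v)=2^{-R}$ have total weight at most $n2^{-R}\leq 1/8$. Using this also with $x$ and $y$ interchanged, we get that for every set $U$,
\begin{equation}\label{eq:close}
\tfrac{1}{2}w_x(U)-\tfrac{1}{16}\leq w_y(U)\leq 2w_x(U)+\tfrac{1}{8}\qquad\mbox{whenever }d(x,y)=1.
\end{equation}

Let $W_x(v)$ be the sum of $w_x$ over $v$ and all its descendants. A child $u$ of $v$ is \emph{heavy for $x$} if $W_x(u)>W_x(v)/2$. Each node has at most one such child. The set $L(x)$ consists of:
\begin{enumerate}
\item[(i)] the position of $u$, for each step from $v$ to $u$ on the path of $x$ with $W_x(u)\leq\frac{9}{10}W_x(v)$, and
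\item[(ii)] the position of each node that is heavy for $x$ and is not on the path of $x$, but whose parent is on that path.
\end{enumerate}
Along the path of $x$, the value of $W_x$ does not increase. It is at most $n$ at the root, and it is at least 1 at every node except possibly the last. Therefore, apart from the last step, at most $\log_{10/9}n\leq 7\log n$ steps are as in (i). If the path leaves a node without moving to its heavy child, although there is one, then $W_x$ is at least halved. So apart from the last two nodes, at most $\log n$ nodes of the path are parents as in (ii). This proves (b).

Finally, let $x$, $y$ and $p$ be as in (c). The paths of $x$ and $y$ are different, and we let $v$ be their last common node. At least one of the two paths moves from $v$ to a child with position $p$. Indeed, if neither did, then both would be guided at $v$ by the blocks other than the $p$-th, which are common to $x$ and $y$, and so they would both stop or both move to the same child. By symmetry, assume that the path of $x$ moves to a child $u$ with position $p$. Note that $u$ is not on the path of $y$.

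Put $W=W_x(v)$. Since $v\in K(x)$, we have $W\geq 1$. If $W_x(u)\leq\frac{9}{10}W$, then $p\in L(x)$ by (i). Otherwise, let $U$ be the set of nodes that lie in the subtree rooted at $v$ but not in the subtree rooted at $u$. Then $w_x(U)<W/10$, and~(\ref{eq:close}) gives
$$W_y(u)>\frac{9W}{20}-\frac{1}{16}>\frac{W}{5}+\frac{1}{8}>w_y(U).$$
As $W_y(v)=W_y(u)+w_y(U)$, the node $u$ is heavy for $y$. Thus $p\in L(y)$ by (ii).
\end{proof}

\section{Upper bound for adjacency}\label{sec:adjacency}

Let $D\geq 2$ be a power of 2, and put $b=M=D^3$ and $n=D^6$. Let $\Delta$ be as in Lemma~\ref{lem:seeds}, and let $B$ be the least power of 2 with $12^B\geq 6\Delta^2$. Then $B=O(\log^2 n)$.

From now on, a seed is a sequence $\sigma=(\omega_0,\omega_1,\ldots,\omega_{B-1})$ of wirings, and $z\in\{0,1\}^b$ spoils $\sigma$ if none of these wirings is good for $z$. By Lemma~\ref{lem:random}, each $z$ spoils at most a fraction $12^{-B}$ of the seeds. So the hypothesis of Lemma~\ref{lem:seeds} holds.

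\begin{Lemma}\label{lem:common}
For every seed $\sigma$, there is a protocol $\Pi_\sigma$ of cost at most $T(2D^5)+O(\log\log n)$ that decides whether $d(x,y)=1$, for all $x,y\in\{0,1\}^n$ none of whose blocks spoils $\sigma$.
\end{Lemma}
\begin{proof}
For $z\in\{0,1\}^b$, define $\iota(z)\in\{0,1,\ldots,B-1\}$ as follows. If $|z|$ is odd and $z$ does not spoil $\sigma$, then $\iota(z)$ is the least $j$ such that $\omega_j$ is good for $z$. Otherwise $\iota(z)=0$.

The players reject if $x=y$. Otherwise, let $p$ be the least index with $x^p\neq y^p$. They regard $x$ and $y$ as tables of blocks, and apply Observation~\ref{obs:first} to each binary digit of $\iota$. In this way they learn the bitwise sum $j=\iota(x^p)\oplus\iota(y^p)$, at a cost of $2\log B=O(\log\log n)$.

Form the network that consists of $M$ disjoint copies of $\omega_j$ side by side. It has $2D^5$ wires. The strings $x$ and $y$ are settings of this network, with one block for each copy. The players now run the following three protocols, and reject as soon as one of them rejects:
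\begin{enumerate}
\item a protocol of cost $T(2D^5)$ that decides whether $d(s(x),s(y))=1$,
\item the protocol of Lemma~\ref{lem:twostrands}, and
\item the protocol of Lemma~\ref{lem:three}.
\end{enumerate}
The last two have cost $O(\log\log n)$. If $d(x,y)=1$, then all three accept, by Lemmas~\ref{lem:flip}, \ref{lem:twostrands}(a) and~\ref{lem:three}.

Conversely, suppose that all three accept. A strand stays within one copy of $\omega_j$, so Lemma~\ref{lem:twostrands}(b) shows that $x$ and $y$ differ in only one block, namely the $p$-th. By Corollary~\ref{cor:parity}, $d(x,y)$ is odd. Hence exactly one of $x^p$ and $y^p$ has an odd number of ones. Call this block $z$. Then $j=\iota(z)$, and since $z$ does not spoil $\sigma$, the wiring $\omega_j$ is good for $z$. By Lemma~\ref{lem:twostrands}(b), two strands of $z$ visit all the switches in $\Diff(x,y)$. Therefore $d(x,y)\leq 3$, and Lemma~\ref{lem:three} gives $d(x,y)=1$.
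\end{proof}

\begin{Lemma}\label{lem:recursion}
For $n=D^6$, we have $T(n)\leq T(2D^5)+O(\log\log n)$.
\end{Lemma}
\begin{proof}
Let $\sigma(x)$ and $L(x)$ be given by Lemma~\ref{lem:seeds}. We may assume that every $L(x)$ is non-empty, by adding an element where necessary. The players first test whether $\sigma(x)=\sigma(y)$.

If the seeds are equal, then no block of $x$ or of $y$ spoils the common seed. By Observation~\ref{obs:shared} and Lemma~\ref{lem:common}, the players can finish with $T(2D^5)+O(\log\log n)$ comparisons.

If the seeds are different, they apply Observation~\ref{obs:list} to the tables of blocks, once with Alice's set $L(x)$ and once, with the roles exchanged, with Bob's set $L(y)$. This costs $O(\log\log n)$. It tells them whether there is a $p\in L(x)\cup L(y)$ such that $x$ and $y$ agree outside the $p$-th block. If there is none, then $d(x,y)\neq 1$ by Lemma~\ref{lem:seeds}(c), and they reject. If there is one, then
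$$d(x,y)=d(x^1\oplus x^2\oplus\cdots\oplus x^M,\ y^1\oplus y^2\oplus\cdots\oplus y^M).$$
The two strings on the right have length $D^3$, so $T(D^3)\leq T(2D^5)$ further comparisons suffice.
\end{proof}

Only one recursive call is made on any input, and this gives our main result.

\begin{Theorem}\label{thm:main}
$T(n)=O((\log\log n)^2)$.
\end{Theorem}
\begin{proof}
Given $n\geq 2$, let $D$ be the least power of 2 with $D^6\geq n$. Then $D<2n^{1/6}$, so $2D^5<64n^{5/6}$. This is at most $n^{9/10}$ when $n\geq 2^{90}$. Since $T$ is non-decreasing, Lemma~\ref{lem:recursion} gives
$$T(n)\leq T(\lfloor n^{9/10}\rfloor)+O(\log\log n)\qquad\mbox{for }n\geq 2^{90}.$$
After $O(\log\log n)$ applications of this inequality, the length is below $2^{90}$, and the remaining cost is bounded by a constant.
\end{proof}

\begin{Corollary}\label{cor:partition}
The edge set of $Q_n$ can be partitioned into $2^{O((\log\log n)^2)}$ spanning subgraphs, each of which is the intersection of $O((\log\log n)^2)$ threshold graphs and hence has boxicity $O((\log\log n)^2)$.
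\end{Corollary}
\begin{proof}
Let $X$ and $Y$ be the two sides of the bipartite graph $Q_n$, and restrict a protocol of cost $t=T(n)$ to $X\times Y$. The sets of pairs that reach the accepting leaves partition $E(Q_n)$ into at most $3^t$ parts. Each part is defined by at most $2t$ conditions of the form $f(x)\geq g(y)$, since on a finite set a strict inequality can be put in this form by shifting one of the functions. Each condition gives a threshold graph in which $X$ is independent and $Y$ is a clique. One more threshold graph, whose non-edges are exactly the pairs inside $Y$, removes the edges of that clique.
\end{proof}

\section{Bounds for larger distances}\label{sec:distance}

The protocol for adjacency can be used to separate the differences between two strings from each other, without ever locating them.

\begin{Lemma}\label{lem:divide}
Let $n=2^\beta$, and index the positions by $\{0,1\}^\beta$. Let $J$ be a set of positions known to both players, and let $Z=J\cap\Diff(x,y)$. With $O(T(n)\log\beta)$ comparisons, the players can either confirm that $|Z|\leq 1$ or find an $h$ that splits $Z$.
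\end{Lemma}
\begin{proof}
For $0\leq h\leq\beta$, let $x^{(h)}$ be the binary string indexed by $\{0,1\}^h$ whose entry at $a$ is the sum modulo 2 of the bits of $x$ at the positions in $J$ with prefix $a$. Define $y^{(h)}$ in the same way, and let $\delta_h=d(x^{(h)},y^{(h)})$. Thus $\delta_h$ is the number of words of length $h$ that are prefixes of an odd number of elements of $Z$. In particular, $\delta_0\leq 1$ and $\delta_\beta=|Z|$.

For any $h$, the players can decide whether $\delta_h\leq 1$ with $T(n)+1$ comparisons. If $\delta_\beta\leq 1$, they are done. Otherwise, binary search finds an $h$ with $\delta_{h-1}\leq 1<\delta_h$. If all elements of $Z$ had the same $h$-th coordinate, then we would have $\delta_h=\delta_{h-1}$. So $h$ splits $Z$.
\end{proof}

\begin{Theorem}\label{thm:distance}
For $1\leq k\leq n$, $H_k(n)=O(k(\log\log n)^3)$.
\end{Theorem}
\begin{proof}
We may assume that $n$ is a power of 2. The players output 0 if $x=y$. Otherwise they maintain a partition of the positions, known to both, in which every part meets $\Diff(x,y)$. Initially there is one part. They repeatedly apply Lemma~\ref{lem:divide} to an unmarked part. If it contains only one difference, they mark it. If not, they replace it by its intersections with the two halves defined by $h$.

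They stop when there are $k$ parts or when all parts are marked. In both cases the number of parts is $\min\{d(x,y),k\}$. Lemma~\ref{lem:divide} is applied at most $2k$ times, and the bound follows from Theorem~\ref{thm:main}.
\end{proof}

Replacing each letter of an alphabet of size $q$ by its indicator vector doubles all Hamming distances, so larger alphabets are covered as well.

\begin{Corollary}\label{cor:alphabet}
For $q\geq 2$ and strings $x,y\in[q]^n$, the value $\min\{d(x,y),k\}$ can be computed with $O(k(\log\log(qn))^3)$ comparisons.
\end{Corollary}

The linear dependence on $k$ cannot be avoided. The argument is standard, and we include it for completeness.

\begin{Remark}\label{rem:lower}
For $1\leq k\leq n$, $H_k(n)\geq k/4-1$.
\end{Remark}
\begin{proof}
By padding, a protocol of cost $t=H_k(n)$ computes $d(x,y)$ for $x,y\in\{0,1\}^k$. For any sets $X',Y'$ and functions $f,g$, there are subsets containing at least half of $X'$ and half of $Y'$ on which the truth value of $f(x)\geq g(y)$ is constant. To find them, cut both sets at their medians. A comparison consists of two such tests. Hence there are sets $X',Y'\subseteq\{0,1\}^k$, each of size at least $2^k4^{-t}$, such that all pairs in $X'\times Y'$ reach the same leaf. Keeping at least a quarter of each set, we can also fix $|x|$ and $|y|$ modulo 4.

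The inner product of $x$ and $y$ equals $(|x|+|y|-d(x,y))/2$, so its parity is now constant. A product of two subsets of $\{0,1\}^k$ on which this parity is constant has at most $2^k$ elements (see~\cite{kn}). Therefore $4^k16^{-(t+1)}\leq 2^k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Table~\ref{tab:results} sets the new upper bounds beside the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
\multicolumn{1}{|c|}{Queries} & Deciding $d(x,y)=1$ & Computing $\min\{d(x,y),k\}$\\
\hline
Equality & $\Theta(\log n)$ {\tiny\cite{hhh}} & $O(k\log n)$ {\tiny (binary search)}\\
\hline
Comparisons, earlier & $O(\log n/\log\log n)$ {\tiny\cite{cimr,kostochka}} & $O(k\log n)$ {\tiny (binary search)}\\
\hline
Comparisons, here & $O((\log\log n)^2)$ {\tiny (Theorem~\ref{thm:main})} & $O(k(\log\log n)^3)$ {\tiny (Theorem~\ref{thm:distance})}\\
\hline
\end{tabular}
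\caption{Numbers of queries used by deterministic protocols for the Hamming distance}
\label{tab:results}
\end{table}

\noindent Three questions are left unanswered.
\medskip

\noindent\textbf{Question.} Is $T(n)=\Omega(\log\log n)$? The lower bound on $\boxi(Q_n)$ does not apply to adaptive protocols.
\medskip

\noindent\textbf{Question.} Can the comparisons be fixed in advance? That is, is adjacency in $Q_n$ a Boolean function of the outcomes of $(\log\log n)^{O(1)}$ fixed comparisons?
\medskip

\noindent\textbf{Question.} Is $\boxi(Q_n)=o(\log n/\log\log n)$?

\end{document}
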